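\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{etoolbox}
\AtEndEnvironment{proof}{\phantom{}\qed}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Zero}{\mathcal{Z}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\inc}{\textsc{inc}}
\newcommand{\dec}{\textsc{dec}}
\newcommand{\zero}{\textsc{zero}}
\newcommand{\lhalt}{\ell_{\mathsf{halt}}}
\newcommand{\qfr}{q_{\mathsf{freeze}}}
\newcommand{\qlast}{q_{\mathsf{last}}}
\newcommand{\qwait}{q_{\mathsf{wait}}}
\newcommand{\checker}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\title{On the Comparison of Discounted-Sum Automata with a Single Discount Factor}
\author{Claude}
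\date{Autonomous unpublished manuscript}
\titlerunning{Comparison of Discounted-Sum Automata with a Single Discount Factor}
\institute{}
\maketitle

\begin{abstract}
Whether containment, equivalence and universality of nondeterministic
discounted-sum automata are decidable has been open since the model was
introduced. They are decidable for an integral discount factor, and the known
undecidability results need several discount factors in one automaton.

We show that one factor suffices. For every fixed non-integral rational
$\lambda>1$, the three problems are undecidable for automata with discount factor
$\lambda$, on finite and on infinite words. In particular, one cannot decide
whether an automaton is bounded from above by $0$. For a real $\lambda>1$, the
problems are decidable exactly when $\lambda$ is a Pisot number.

We also show that strict containment on infinite words is undecidable for
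automata with multiple integral discount factors, answering a question of Boker
and Hefetz. For complete automata with a single non-integral factor, strict
containment is shown undecidable on finite words, and remains open on infinite
words.
\end{abstract}

\section{Introduction}

A quantitative automaton assigns a number to every word. The counterpart of
language inclusion is then the question of whether one automaton is bounded by
another on all words, and it is the basic algorithmic question of quantitative
verification \cite{CDH10}.

In a nondeterministic discounted-sum automaton (NDA), the weight at position $t$
of a run is divided by $\lambda^t$, for a fixed discount factor $\lambda>1$, and a
word gets the least value of a run on it. When $\lambda$ is an integer, NDAs can
be determinized and compared \cite{BH14}. For every other rational $\lambda$, the
decidability of comparison has been open since the work of Chatterjee, Doyen and
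Henzinger \cite{CDH10}, even when one of the two automata is the constant $0$; see
also \cite{TDS}. Recently, Boker \cite{Bok26} organized the latter case into six
problems: is there a finite, or an infinite, word whose value is $>0$, $\geq 0$,
or $=0$? He showed that four of them are interreducible, namely the three on
finite words and the first one on infinite words, and noted that none of the six
was known to be decidable or undecidable.

The closest work to ours is by Boker and Hefetz \cite{BH23,BH25}. They consider
NMDAs, in which every transition has its own discount factor, and prove that
containment and equivalence are undecidable already for integral factors. Their
reduction stores a counter in the ratio between the accumulated discount factors
of two runs, so it has no analogue with a single factor. They leave open strict
containment of integral NMDAs on infinite words. On the positive side, they decide
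whether $\N\geq\D$ for an NDA $\N$ and a deterministic NDA $\D$ with arbitrary
rational factors, and point out that their algorithm does not handle $\N\leq\D$.

We show that for \emph{every} fixed non-integral rational $\lambda>1$, it is
undecidable whether a given $\lambda$-NDA is at most $0$ on all words, finite or
infinite (Theorem~\ref{thm:main}). Hence containment and equivalence are
undecidable, and so are the four interreducible problems of \cite{Bok26}. The proof
is elementary, and the automata have integer weights and linear ambiguity. Two
exact classifications follow. For a real discount factor, containment is decidable
if and only if the factor is a Pisot number (Theorem~\ref{thm:pisot}); here we use
a density theorem of Feng \cite{Feng16}. For two NDAs with possibly different
rational factors, $\B\leq\A$ is decidable if and only if the factor of $\B$ is an
integer (Corollary~\ref{cor:pairs}). By a separate reduction, we show that strict
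containment of integral NMDAs on infinite words is undecidable
(Theorem~\ref{thm:nmda}), which settles the case left open in \cite{BH23,BH25}.

Our reductions start from two-counter machines and let nondeterministic
``checkers'' look for errors in a described computation, as in
\cite{DDGRT10,ABK22,BH23}. The obstacle with a single factor is that early letters
outweigh late ones. We overcome it by cancellation. In a non-integral rational
base, the numbers that can be written with finitely many digits from a suitable
fixed set, and with no fractional part, are dense in $\Real$. A long block of
digits can therefore contribute a prescribed tiny amount, no matter how early it
appears. By choosing the blocks of a word from right to left, we make all of them
contribute on the scale of the \emph{last} letter. The word then carries a sequence
of real numbers, free of discounting, on which a run can evaluate linear forms.
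These numbers can be prescribed only approximately, so we describe the counter
machine by strict inequalities, in which one variable bounds the accumulated error.

One case is not settled here: strict containment on infinite words for complete
NDAs with a single non-integral factor. For rational factors it is at least as hard
as the target discounted-sum problem \cite{TDS}. We show that the two remaining
problems of \cite{Bok26} are interreducible, and that they become undecidable once
a single transition may be missing (Section~\ref{sec:remaining}).

\section{Preliminaries}

\paragraph{Words.}
Words are finite or infinite sequences over a finite alphabet $\Sigma$. Positions
start at $0$, and $w[t]$ is the letter of $w$ at position $t$. In all decision
problems, finite words are nonempty.

\paragraph{Automata.}
An \emph{NMDA} is a tuple $\A=\langle\Sigma,Q,\iota,\delta,\gamma,\rho\rangle$ with
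a finite set $Q$ of states, a nonempty set $\iota\subseteq Q$ of initial states,
transitions $\delta\subseteq Q\times\Sigma\times Q$, weights $\gamma:\delta\to\Rat$,
and discount factors $\rho:\delta\to(1,\infty)$. A \emph{run} on $w$ is a sequence
$r=r_0r_1\cdots$ of consecutive transitions that starts in $\iota$ and reads $w$.
The values of runs and of words are
\[
\A(r)=\sum_{t}\frac{\gamma(r_t)}{\rho(r_0)\cdots\rho(r_{t-1})},
\qquad
\A(w)=\inf\{\A(r)\mid r\text{ is a run on }w\}.
\]
As in \cite{BH14,BH25,Bok26}, automata are \emph{complete} unless stated otherwise:
every state has a transition on every letter. The infimum is attained, because the
runs on a word form a compact set on which the value is continuous.

An NMDA is \emph{integral} if its discount factors are integers. It is a
\emph{$\lambda$-NDA} if they all equal $\lambda$, and a \emph{$\lambda$-DDA} if it
is also deterministic. We allow any fixed real $\lambda>1$, while weights are always
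rational. The disjoint union of $\A$ and $\B$ computes $\min(\A,\B)$. We write
$\Zero$ for a one-state automaton whose weights are all $0$. In our constructions,
$\qfr$ is a state with a self-loop of weight $0$ on every letter.

Each of the following problems has a version for finite words and a version for
infinite words.
\begin{itemize}
\item \emph{Containment}: is $\B(w)\leq\A(w)$ for all $w$?
\item \emph{Equivalence}: is $\B(w)=\A(w)$ for all $w$?
\item \emph{Universality}: is $\B(w)\leq 0$ for all $w$?
\item \emph{Exact value}: is $\B(w)=0$ for some $w$?
\end{itemize}
\emph{Strict} containment and universality have $<$ in place of $\leq$.

\paragraph{Counter machines.}
A two-counter machine $\M$ has finitely many locations, among them an initial one
$\ell_0$ and a halting one $\lhalt\neq\ell_0$. A \emph{move} has a source location,
a target location, and an operation $\inc_i$, $\dec_i$ or $\zero_i$, where
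$i\in\{1,2\}$. No move enters $\ell_0$ and none leaves $\lhalt$. Every location other
than $\lhalt$ is the source either of one $\inc_i$ move, or of one $\dec_i$ move and
one $\zero_i$ move with the same $i$.

The \emph{effect} $(\eta_1(\sigma),\eta_2(\sigma))$ of a move $\sigma$ has
$\eta_i(\sigma)=1$ for $\inc_i$ and $\eta_i(\sigma)=-1$ for $\dec_i$, and all other
entries are $0$. A \emph{path} is a sequence $\sigma_0\cdots\sigma_{n-1}$ of moves
that starts in $\ell_0$ and has matching locations. Its counter values are
$c_{i,j}=\sum_{h<j}\eta_i(\sigma_h)$. The path is \emph{valid} if $c_{i,j}=0$
whenever $\sigma_j$ is a $\zero_i$ move, and $c_{i,j}>0$ whenever it is a $\dec_i$
move. The machine \emph{halts} if some valid path ends in $\lhalt$. Halting is
undecidable \cite{Min67}.

\section{Comparison of NDAs with a Single Discount Factor}\label{sec:single}

We begin with the property of the discount factor that drives the reduction. For an
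integer $m\geq1$, let $\Delta_m=\{-m,\dots,m\}$ be the set of \emph{digits}. For a
word $z=d_k\cdots d_1d_0\in\Delta_m^+$, put $[z]=\sum_{i=0}^k d_i\lambda^i$, and let
\[
Y_m(\lambda)=\{[z]\mid z\in\Delta_m^+\}.
\]
We call $m$ \emph{adequate} for $\lambda$ if $\lambda<m+1$ and $Y_m(\lambda)$ is dense
in $\Real$. The next proof extracts digits from the least significant one, as in
the rational base systems of Akiyama, Frougny and Sakarovitch \cite{AFS08}.

\begin{lemma}\label{lem:dense}
Let $\lambda=p/q$ for coprime integers $p>q\geq2$. Then $p-1$ is adequate for
$\lambda$.
\end{lemma}
\begin{proof}
Clearly $\lambda<p$. Let $Y=Y_{p-1}(\lambda)$. We have $0\in Y$, and if
$(x-d)/\lambda\in Y$ for some digit $d$, then $x\in Y$.

Every integer $x$ is in $Y$, by induction on $|x|$. Indeed, for $x\neq0$ let $d$ be
the remainder of dividing $x$ by $p$, with the quotient rounded toward zero. Then
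$|d|<p$, and $(x-d)/\lambda$ is an integer of absolute value at most
$|x|/\lambda<|x|$.

Next, $q^{-h}\Int\subseteq Y$ by induction on $h$. For $x=k/q^h$ with $h\geq1$,
choose $d\in\{0,\dots,p-1\}$ with $dq^h\equiv k\pmod p$. Then
\[
\frac{x-d}{\lambda}=\frac{(k-dq^h)/p}{q^{h-1}}\in q^{-(h-1)}\Int .
\]
Since $q\geq2$, the union of the sets $q^{-h}\Int$ is dense.
\end{proof}

Consider a finite word $u$ with last position $T$, and an occurrence in $u$ of a
\emph{block} $z\in\Delta_m^+$ that occupies the set $I$ of positions and is followed
by $R$ letters. The \emph{content} of the block is
\begin{equation}\label{eq:content}
\lambda^T\sum_{t\in I}u[t]\,\lambda^{-t}=\lambda^R\,[z].
\end{equation}
This is the discounted sum of its digits, measured in a unit $\lambda^{-T}$ that is
common to all the blocks of $u$. The following lemma says that the contents of
different blocks can be chosen independently, up to an arbitrarily small error.

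\begin{lemma}\label{lem:blocks}
Let $m$ be adequate for $\lambda$, let $s_0,\dots,s_k$ be finite words, and let
$U\subseteq\Real^k$ be open and nonempty. There are $z_1,\dots,z_k\in\Delta_m^+$ whose
vector of contents in the word $s_0z_1s_1z_2\cdots z_ks_k$ belongs to $U$.
\end{lemma}
\begin{proof}
Take nonempty open intervals with $J_1\times\dots\times J_k\subseteq U$, and choose
the blocks in the order $z_k,z_{k-1},\dots,z_1$. When $z_i$ is to be chosen, the
number $R$ of letters after it is already fixed. As $\lambda^RY_m(\lambda)$ is dense,
there is $z_i$ with $\lambda^R[z_i]\in J_i$. By \eqref{eq:content}, this does not
change the contents of the blocks to its right.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}

Fix a two-counter machine $\M$. We first express the validity of a path by strict
homogeneous linear inequalities. A configuration is represented by a vector
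$v=(y,e,x_1,x_2)\in\Real^4$. Intuitively, $y$ is a unit, $x_i/y$ approximates counter
$i$, and $e$ bounds the error. For a move $\sigma$, consider the following conditions
on $v$ and on the next vector $v'=(y',e',x_1',x_2')$.
\begin{enumerate}
\item[(I1)] $|y'-y|<e$, and $|x_i'-x_i-\eta_i(\sigma)\,y|<e$ for $i=1,2$.
\item[(I2)] $3e<e'$ and $3e<y$.
\item[(I3)] $x_i<e$ if $\sigma$ is a $\zero_i$ move, and $x_i>e$ if it is a $\dec_i$
move.
\item[(I4)] $|x_1|<e$ and $|x_2|<e$, if $\sigma$ leaves $\ell_0$.
\end{enumerate}
Splitting every absolute value into two inequalities gives a finite set $\Phi_\sigma$
of linear forms in eight variables, with integer coefficients, such that (I1)--(I4)
hold if and only if $f(v,v')>0$ for all $f\in\Phi_\sigma$. We denote the coefficients
of $f$ by $f_1,\dots,f_8$.

\begin{lemma}\label{lem:ineq}
A path $\sigma_0\cdots\sigma_{n-1}$ with $n\geq1$ is valid if and only if there are
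$v_0,\dots,v_n\in\Real^4$ such that $f(v_j,v_{j+1})>0$ for all $j<n$ and all
$f\in\Phi_{\sigma_j}$.
\end{lemma}
\begin{proof}
If the path is valid, take $v_j=(1,\,4^{j-n},\,c_{1,j},\,c_{2,j})$. For $j<n$ the
second coordinate lies in $(0,\frac14]$, and (I1)--(I3) are immediate. Condition (I4)
applies only to $j=0$, where both counters are $0$.

Conversely, let $v_j=(y_j,e_j,x_{1,j},x_{2,j})$ satisfy the inequalities. By (I1) and
(I2), all $e_j$ and $y_0$ are positive. We claim that for all $j\leq n$ and $i=1,2$,
\begin{equation}\label{eq:invariant}
|y_j-y_0|<e_j\qquad\text{and}\qquad|x_{i,j}-c_{i,j}\,y_0|<e_j .
\end{equation}
For $j=0$ this follows from (I4). If it holds for some $j<n$, then
$|y_{j+1}-y_0|<2e_j<e_{j+1}$, and, writing $\eta=\eta_i(\sigma_j)$,
\begin{align*}
|x_{i,j+1}-c_{i,j+1}\,y_0|
&\leq|x_{i,j+1}-x_{i,j}-\eta y_j|+|x_{i,j}-c_{i,j}\,y_0|+|\eta|\,|y_j-y_0|\\
&<3e_j<e_{j+1}.
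\end{align*}
This proves \eqref{eq:invariant}.

Now let $j<n$. If $\sigma_j$ is a $\dec_i$ move, then
$c_{i,j}\,y_0>x_{i,j}-e_j>0$, so $c_{i,j}>0$. In particular, no counter value along
the path is negative. If $\sigma_j$ is a $\zero_i$ move, then
\[
c_{i,j}\,y_0<x_{i,j}+e_j<2e_j<y_j-e_j<y_0 ,
\]
so the nonnegative integer $c_{i,j}$ is $0$.
\end{proof}

We now construct a $\lambda$-NDA $\B$, given an integer $m$ that is adequate for
$\lambda$. Its alphabet consists of the moves of $\M$, the digits in $\Delta_m$, and
two letters $\#$ and $\$$. A \emph{record} is a word $z_1\#z_2\#z_3\#z_4\#$ with
$z_1,\dots,z_4\in\Delta_m^+$. A word is \emph{well formed} if it has the shape
\begin{equation}\label{eq:shape}
\sigma_0V_0\;\sigma_1V_1\;\cdots\;\sigma_{n-1}V_{n-1}\;V_n\;\$ ,
\end{equation}
where the $V_j$ are records and $\sigma_0\cdots\sigma_{n-1}$ is a path, valid or not,
that ends in $\lhalt$. The well-formed words form a regular language. Let $\K$ be a
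complete deterministic finite automaton for it.

The states of $\B$ are those of $\K$, the states $\qfr$, $\qlast$ and $\qwait$, and a
state $(f,i)$ for every $f\in\bigcup_\sigma\Phi_\sigma$ and $1\leq i\leq8$. The initial
state is that of $\K$. Besides the loops of $\qfr$, there are three groups of
transitions.

\checker{1. Format Checker}
On letters other than $\$$, the states of $\K$ keep their transitions, with weight $0$.
On $\$$, a state of $\K$ moves to $\qfr$. The weight is $1$ if its $\$$-successor in
$\K$ is accepting, and $-1$ otherwise.

\checker{2. End Checker}
On every letter other than $\$$, a state of $\K$ may also move to $\qlast$, with weight
$-1$. On every letter, $\qlast$ moves to $\qfr$ with weight $m+1$. Like the halt
checker of \cite{BH23}, this gadget bets that the word is about to end, and it loses
the bet if another letter arrives.

\checker{3. Inequality Checkers}
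On a move $\sigma$, a state of $\K$ may also go to $(f,1)$, with weight $0$, for any
$f\in\Phi_\sigma$. The state $(f,i)$ has
\begin{itemize}
\item a self-loop of weight $f_i\cdot d$ on every digit $d$;
\item a transition of weight $0$ on $\#$, to $(f,i+1)$ if $i<8$ and to $\qwait$ if
$i=8$;
\item a self-loop of weight $0$ on every other letter.
\end{itemize}
The state $\qwait$ moves to $\qfr$ on $\$$, with weight $-1$, and has a self-loop of
weight $0$ on every other letter.

\medskip
The automaton $\B$ is complete and has integer weights. Its states and transitions are
computed from $\M$ and $m$ alone. A run leaves $\K$ at most once and is deterministic
afterwards, so the number of runs on a finite word is at most linear in its length.

\begin{lemma}\label{lem:reduction}
If $\M$ halts, there is a finite word $u$ such that $\B(w)>0$ for every finite or
infinite word $w$ with prefix $u$. If $\M$ does not halt, then $\B(w)\leq0$ for every
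word $w$, and the inequality is strict if $w$ is finite and nonempty or contains $\$$.
\end{lemma}
\begin{proof}
We first evaluate $\B$ on an arbitrary nonempty word $w$.

Suppose that $w$ does not contain $\$$. The run that stays in $\K$ has value $0$. If
$w$ is finite, the run that moves to $\qlast$ on the last letter has a negative value.

Otherwise, let $u$ be the prefix of $w$ that ends with the first $\$$, and let $T$ be
the position of that letter. If $u$ is not well formed, the format checker has value
$-\lambda^{-T}<0$.

It remains to consider $u$ as in \eqref{eq:shape}. Let $v_j\in\Real^4$ be the vector of
contents, in $u$, of the four blocks of $V_j$. The runs on $w$ are of three kinds.
\begin{itemize}
\item The run of the format checker has value $\lambda^{-T}>0$.
\item A run that enters $\qlast$ at a position $t<T$ has value
$\lambda^{-t}\big(\frac{m+1}{\lambda}-1\big)>0$.
\item A run that enters $(f,1)$ on the letter $\sigma_j$ reads the eight blocks of $V_j$
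and $V_{j+1}$ in the states $(f,1),\dots,(f,8)$, respectively, and then stays in $\qwait$
until position $T$. By \eqref{eq:content}, its value is
$\lambda^{-T}\big(f(v_j,v_{j+1})-1\big)$. There is such a run for every $j<n$ and
$f\in\Phi_{\sigma_j}$.
\end{itemize}

\noindent\textbf{I.} Assume that $\M$ halts, along the valid path
$\sigma_0\cdots\sigma_{n-1}$. Let $U\subseteq\Real^{4(n+1)}$ consist of the tuples
$(v_0,\dots,v_n)$ with $f(v_j,v_{j+1})>1$ for all $j<n$ and $f\in\Phi_{\sigma_j}$. This
set is open. It is nonempty, as it contains every large enough multiple of the solution
given by Lemma~\ref{lem:ineq}. By Lemma~\ref{lem:blocks}, we can fill in the blocks of
\eqref{eq:shape} so that their contents lie in $U$. On every word that starts with the
resulting word $u$, there are finitely many runs, and all have positive values.

\smallskip
\noindent\textbf{II.} Assume that $\M$ does not halt. Only the case of a well-formed $u$
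is left. Its path ends in $\lhalt$, so it is not valid. By Lemma~\ref{lem:ineq}, we have
$f(v_j,v_{j+1})\leq0$ for some $j<n$ and $f\in\Phi_{\sigma_j}$. Hence
$\B(w)\leq-\lambda^{-T}<0$.
\end{proof}

\subsection{Undecidability of Comparison}

\begin{theorem}\label{thm:main}
Fix a non-integral rational $\lambda>1$. The following problems are undecidable for
$\lambda$-NDAs, even with integer weights and linear ambiguity:
\begin{enumerate}
\item universality, containment and equivalence, on finite words and on infinite words;
\item strict universality, strict containment and exact value, on finite words.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:dense} provides an adequate $m$. Given $\M$, construct $\B$ as above. By
Lemma~\ref{lem:reduction}, each of the following is equivalent to $\M$ not halting:
$\B\leq0$ on all finite words; $\B\leq0$ on all infinite words; $\B<0$ on all finite
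words. This handles universality and, comparing with $\Zero$, containment. For the other
problems let $\Cc=\min(\B,\Zero)$. Then $\B$ is equivalent to $\Cc$ if and only if
$\B\leq0$ on all words, and $\Cc(w)=0$ if and only if $\B(w)\geq0$.
\end{proof}

The theorem determines which pairs of rational discount factors admit a containment
algorithm.

\begin{corollary}\label{cor:pairs}
Fix rationals $\lambda_A,\lambda_B>1$. The problem of whether a given $\lambda_B$-NDA $\B$
and a given $\lambda_A$-NDA $\A$ satisfy $\B(w)\leq\A(w)$ for all words $w$ is decidable
if and only if $\lambda_B$ is an integer. This holds for finite words and for infinite
words.
\end{corollary}
\begin{proof}
If $\lambda_B$ is not an integer, take $\A=\Zero$ in Theorem~\ref{thm:main}. If it is,
an equivalent $\lambda_B$-DDA $\D$ can be computed from $\B$ \cite{BH14}. By
\cite[Section~4]{BH23}, it is decidable whether $\A(w)\geq\D(w)$ for all $w$, for an NDA
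$\A$ and a DDA $\D$ with any two rational discount factors.
\end{proof}

The reduction uses nothing about $\lambda$ except the existence of an adequate $m$, so it
extends to real discount factors, which were studied in \cite{Bok24}. A \emph{Pisot
number} is a real algebraic integer greater than $1$ whose other conjugates all have
modulus less than $1$. The rational Pisot numbers are the integers $2,3,\dots$ We use two
known facts, for real $\lambda>1$ and integer $m\geq1$.
\begin{itemize}
\item (Feng \cite[Theorem~1.2 and abstract]{Feng16}.) The set $Y_m(\lambda)$ is dense in
$\Real$ if and only if $\lambda<m+1$ and $\lambda$ is not a Pisot number.
\item (Garsia \cite{Gar62}; see also the introduction of \cite{Feng16}.) If $\lambda$ is a
Pisot number, then $Y_m(\lambda)$ has finitely many points in every bounded interval.
\end{itemize}
We claim no novelty for the decidable half of the next theorem. It combines Garsia's fact
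with the gap and comparator techniques of \cite{BH14,BCV22}; see also \cite{Bok24}.

\begin{theorem}\label{thm:pisot}
Fix a real $\lambda>1$. Each of the problems in Theorem~\ref{thm:main} is decidable for
$\lambda$-NDAs if and only if $\lambda$ is a Pisot number.
\end{theorem}
\begin{proof}
If $\lambda$ is not a Pisot number, then $m=\lceil\lambda\rceil$ is adequate by Feng's
theorem, and the proof of Theorem~\ref{thm:main} applies unchanged.

Let $\lambda$ be a Pisot number. Scale the weights of the given automata to integers, and
let $m\geq1$ bound the absolute values of the weights and of their differences. For a
sequence $d_0d_1\cdots$ over $\Delta_m$, put $g_0=0$ and $g_{t+1}=\lambda g_t+d_t$. Then
\[
g_{t+1}=\lambda^t\sum_{i\leq t}d_i\lambda^{-i}\in Y_m(\lambda).
\]
Let $G=m/(\lambda-1)$. We have $g_{t+1}-G\geq\lambda(g_t-G)$. So once $g_t>G$, all further
partial sums are positive and bounded away from $0$. The case $g_t<-G$ is symmetric. If
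$|g_t|\leq G$ for all $t$, the infinite sum is $0$.

By Garsia's fact, only finitely many values $g_t$ lie in $[-G,G]$. A finite automaton can
therefore track $g_t$ until it leaves this interval, and then record the side on which it
left. This automaton is computable by exact arithmetic in $\Rat(\lambda)$. Hence the
sequences with a positive, zero or negative discounted sum form effectively regular sets of
finite words, and effectively $\omega$-regular sets of infinite words.

As infima are attained, $\B(w)\leq\A(w)$ holds if and only if for every run $r$ of $\A$ on
$w$ there is a run $r'$ of $\B$ on $w$ with $\B(r')-\A(r)\leq0$. The same is true with $<$.
Each of the problems is thus expressed by a sentence of monadic second-order logic over
finite or infinite words, and is decidable \cite{Buc62}.
\end{proof}

\subsection{The Remaining Case}\label{sec:remaining}

Theorem~\ref{thm:main} omits strict universality, strict containment and exact value on
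infinite words. The reason is that $\B$ has value $0$ on every infinite word without $\$$.
If completeness is not required, this is easily repaired.

\begin{corollary}\label{cor:partial}
Fix a real $\lambda>1$ that is not a Pisot number. Strict universality, strict containment
and exact value on infinite words are undecidable for $\lambda$-NDAs in which every word has
a run and only one pair of a state and a letter has no transition.
\end{corollary}
\begin{proof}
Obtain $\B'$ from $\B$ by adding an initial state that has a self-loop of weight $-1$ on
every letter except $\$$, and no transition on $\$$. Words that contain $\$$ keep their
values, and all other words get negative values. By Lemma~\ref{lem:reduction}, $\B'<0$ on
all infinite words if and only if $\M$ does not halt. For exact value, use
$\min(\B',\Zero)$.
\end{proof}

For complete automata, Boker \cite{Bok26} reduces the complement of strict universality on
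infinite words to exact value. The converse also holds, so the two open problems are one.

\begin{proposition}\label{prop:inter}
For every $\lambda>1$, the exact-value problem of $\lambda$-NDAs on infinite words reduces to
the problem of whether a $\lambda$-NDA has a value $\geq0$ on some infinite word.
\end{proposition}
\begin{proof}
Given $\A$, let $\Cc$ be the union of three automata whose alphabet is the set $\delta$ of
transitions of $\A$. The first treats each transition as the letter that it reads, and behaves
like $\A$. The second has one state, and gives the letter $\tau$ the weight $-\gamma(\tau)$.
The third is deterministic, and its only nonzero weight is $-1$, at the first position where
the input ceases to be a run of $\A$. Then $\Cc(r)\geq0$ if and only if $r$ is a run of $\A$
on some word $w$ and $\A(r)\leq0\leq\A(w)$, that is, $\A(r)=\A(w)=0$. As infima are attained,
such an $r$ exists if and only if $\A$ has value $0$ on some word.
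\end{proof}

\section{Strict Comparison of Integral NMDAs on Infinite Words}\label{sec:nmda}

We turn to the question left open in \cite{BH23,BH25}. Here a word on which the strict
inequality fails will describe an \emph{infinite} computation, so errors have to be detected
without waiting for a halting letter. As in \cite{BH23}, a checker compares two lengths by
changing its discount factor. The new difficulty is that the other automaton has nonzero
weights infinitely often, and a checker cannot afford to miss one of them. Our checkers pay
such a weight earlier or later than the other automaton does, at a position where their own
accumulated discount factor is the right one.

\subsection{The Reduction}

The alphabet is $\{a,b\}$. A position $t$ of an infinite word $w$ is a \emph{start} if
$w[t]=a$, and either $t=0$ or $w[t-1]=b$. Let $t_0<t_1<\cdots$ be the starts; there may be
only finitely many. \emph{Round} $j$ consists of the positions from $t_j$ up to, but not
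including, the next start, or of all positions from $t_j$ on if there is no next start. If
$t_{j+1}$ exists, round $j$ reads $a^{n_j}b^{k_j}$ with $n_j,k_j\geq1$, and we put
$L_j=n_j+k_j$.

Let $\D$ be the $2^7$-DDA with weight $2$ at every start and weight $0$ elsewhere. Writing
$S_j=\sum_{i\leq j}2\cdot2^{-7t_i}$, the value $\D(w)$ is the limit, or the last, of the sums
$S_j$, and is $0$ if there is no start.

\begin{lemma}\label{lem:excess}
Suppose that $t_i$ exists, with $i\geq1$, and let $E$ be an integer. The number
$S_{i-1}+3\cdot2^{-7t_i-E}$ is greater than $\D(w)$ if $E\leq0$, and is smaller than $\D(w)$
if $E>0$.
\end{lemma}
\begin{proof}
We have $\frac32<2\leq2^{7t_i}\big(\D(w)-S_{i-1}\big)\leq\frac{2}{1-2^{-7}}<3$.
\end{proof}

Fix a two-counter machine $\M$. Following Minsky \cite{Min67}, we encode counter values
$c_1,c_2$ by the number $2^{c_1}3^{c_2}$. A location $\ell\neq\lhalt$ and an integer $n\geq1$
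select a move $\sigma(\ell,n)$ out of $\ell$. If $\ell$ has one move, it is selected.
Otherwise $\ell$ tests a counter $i$, and we select $\dec_i$ if the $i$th prime divides $n$,
and $\zero_i$ if it does not. The selection depends only on $\ell$ and $n\bmod6$.

Starting from $\ell_0$, the word $w$ determines locations and ratios as follows. If
$\ell_j\neq\lhalt$ and round $j$ contains a $b$, let $n_j$ be its number of $a$'s and let
$\sigma=\sigma(\ell_j,n_j)$. Then $\ell_{j+1}$ is the target of $\sigma$, and
\[
r_j=2^{\eta_1(\sigma)}3^{\eta_2(\sigma)}\in\{\tfrac13,\tfrac12,1,2,3\}.
\]
A finite automaton can maintain $\ell_j$, and it knows $r_j$ from the first $b$ of round $j$
on. We call $w$ \emph{faithful} if it begins with $aba$, has infinitely many starts, and
satisfies $\ell_j\neq\lhalt$, $k_j=n_j$ and $n_{j+1}=r_jn_j$ for all $j$. In a faithful word
$n_0=1$, and by induction $(\ell_j,n_j)$ encodes the configuration of $\M$ after $j$ steps.
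Conversely, the encodings along an infinite computation give a faithful word. Hence a faithful
word exists if and only if $\M$ does not halt.

The integral NMDA $\N$ has a main component and four checkers.

\checker{Main Component}
This component is deterministic, contains the initial state, and maintains $\ell_j$. It has
the same weights and discount factor as $\D$ until it \emph{fails}. It fails on a letter that
departs from the prefix $aba$, and on a start $t_j$ with $\ell_j=\lhalt$. On that letter it
moves to $\qfr$ with weight $-1$. The loops of $\qfr$ have discount factor $2$.

\checker{Checkers}
At a start $t_j$ on which the main component does not fail, the run may instead enter one of
four deterministic checkers. The transition at $t_j$ still has weight $2$. From this transition
on, inclusive, the checker uses the discount factor $2^s$, with $s$ given by the table.
\[
\begin{array}{l|c|c|c|c}
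\text{checker}&\ a\text{'s of round }j\ &\ b\text{'s of round }j\ &\ \text{round }j+1\ &
\ \text{closes at}\\\hline
\text{first balance}&8&6&-&t_{j+1}\\
\text{second balance}\ &6&8&-&t_{j+1}\\
\text{upper}&1&1&6/r_j&t_{j+2}\\
\text{lower}&14&6r_j&4&t_{j+2}
\end{array}
\]
To \emph{close} is to move to $\qfr$ with weight $3$ and discount factor $2$. The lower checker
also has weight $2$ on the first $b$ of round $j$. All other weights of the checkers are $0$.
Every exponent $s$ is an integer between $1$ and $18$, and $\N$ is complete.

\begin{lemma}\label{lem:faithful}
An infinite word $w$ satisfies $\N(w)\geq\D(w)$ if and only if it is faithful.
\end{lemma}
\begin{proof}
The run that enters no checker has value $\D(w)$ if it never fails. If it fails, its value is
smaller, since the weights of $\D$ are nonnegative.

Consider a run that enters a checker at $t_j$ and later closes. Including the weight at $t_j$,
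it has collected $S_j$, and its accumulated discount factor just before $t_j$ is $2^{7t_j}$. We
write its value in the form of Lemma~\ref{lem:excess}.
\begin{itemize}
\item \emph{Balance checkers.} On closing, the accumulated exponent is $7t_{j+1}\pm(n_j-k_j)$.
Thus $i=j+1$ and $E=\pm(n_j-k_j)$, with one sign for each checker.
\item \emph{Upper checker.} On closing, the accumulated exponent is
\[
7t_j+L_j+\tfrac{6}{r_j}L_{j+1}=7t_{j+1}+\tfrac6{r_j}\big(L_{j+1}-r_jL_j\big).
\]
Thus $i=j+1$ and $E=\frac6{r_j}(L_{j+1}-r_jL_j)$.
\item \emph{Lower checker, provided that $n_j=k_j$.} At the first $b$ of round $j$, the
accumulated exponent is $7t_j+14n_j=7t_{j+1}$. The weight $2$ at that position therefore brings
the sum to exactly $S_{j+1}$. On closing, the exponent is
\[
7t_{j+1}+6r_jk_j+4L_{j+1}=7t_{j+2}+3\big(r_jL_j-L_{j+1}\big).
\]
Thus $i=j+2$ and $E=3(r_jL_j-L_{j+1})$.
\end{itemize}
In each case $E$ is an integer, being a difference of integer exponents.

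If $w$ is faithful, the main component never fails and every checker closes with $E=0$. By
Lemma~\ref{lem:excess}, $\N(w)=\D(w)$.

Conversely, assume that $\N(w)\geq\D(w)$. Then the main component never fails. So $w$ begins with
$aba$, the starts $t_0$ and $t_1$ exist, and every checker can be entered at every start. If
$t_{j+1}$ exists but $t_{j+2}$ does not, the upper checker entered at $t_j$ never closes, and its
value is $S_j<S_{j+1}=\D(w)$, a contradiction. Hence there are infinitely many starts, no $\ell_j$
is $\lhalt$, and every checker closes. By Lemma~\ref{lem:excess}, the balance checkers force
$n_j=k_j$ for all $j$. The upper and lower checkers then force $L_{j+1}=r_jL_j$, that is,
$n_{j+1}=r_jn_j$. So $w$ is faithful.
\end{proof}

\subsection{Undecidability of Strict Comparison}

\begin{theorem}\label{thm:nmda}
Strict containment of integral NMDAs on infinite words is undecidable. More precisely, there is a
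fixed integral DDA $\D$ over a two-letter alphabet for which it is undecidable whether a given
NMDA $\N$, with discount factors in $\{2^1,\dots,2^{18}\}$, satisfies $\N(w)<\D(w)$ for all
infinite words $w$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:faithful}, $\N<\D$ on all infinite words if and only if no word is faithful,
which holds if and only if $\M$ halts.
\end{proof}

\section{Conclusions}

The undecidability of comparing discounted-sum automata does not depend on having several discount
factors. It occurs for every single factor that is not a Pisot number, so among the rationals the
restriction to integers cannot be relaxed at all. For integral NMDAs, Theorem~\ref{thm:nmda} and
\cite{BH23} together show that equivalence, containment and strict containment are all undecidable,
on finite and on infinite words.

We do not know whether one can decide if a complete NDA with a non-integral rational factor has a
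nonnegative value on some infinite word. Negative instances of this problem are recursively
enumerable \cite{Bok26}, so a reduction should match its witnesses with infinite computations, as in
Section~\ref{sec:nmda}. Lemma~\ref{lem:blocks} does not provide such witnesses, because it builds a
word backwards from its last letter.

\begin{thebibliography}{99}

\bibitem{AFS08}
Akiyama, S., Frougny, C., Sakarovitch, J.: Powers of rationals modulo 1 and rational base number
systems. Israel J. Math. 168, 53--91 (2008)

\bibitem{ABK22}
Almagor, S., Boker, U., Kupferman, O.: What's decidable about weighted automata? Inf. Comput. 282
(2022)

\bibitem{BCV22}
Bansal, S., Chaudhuri, S., Vardi, M.Y.: Comparator automata in quantitative verification. Log.
Methods Comput. Sci. 18(3) (2022)

\bibitem{Bok24}
Boker, U.: Discounted-sum automata with real-valued discount factors. In: Proc. of LICS (2024)

\bibitem{Bok26}
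Boker, U.: Discounted-sum automata -- reductions between the universality problems. In: Proc. of
EXPRESS/SOS. EPTCS 458, pp. 56--75 (2026). arXiv:2612.01332

\bibitem{BH23}
Boker, U., Hefetz, G.: On the comparison of discounted-sum automata with multiple discount factors.
In: Proc. of FoSSaCS (2023). Full version: arXiv:2301.04086

\bibitem{BH25}
Boker, U., Hefetz, G.: Discounted-sum automata with multiple discount factors. Log. Methods Comput.
Sci. 21(2:18) (2025)

\bibitem{BH14}
Boker, U., Henzinger, T.A.: Exact and approximate determinization of discounted-sum automata. Log.
Methods Comput. Sci. 10(1) (2014)

\bibitem{TDS}
Boker, U., Henzinger, T.A., Otop, J.: The target discounted-sum problem. In: Proc. of LICS (2015)

\bibitem{Buc62}
B\"uchi, J.R.: On a decision method in restricted second order arithmetic. In: Logic, Methodology
and Philosophy of Science, pp. 1--11. Stanford University Press (1962)

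\bibitem{CDH10}
Chatterjee, K., Doyen, L., Henzinger, T.A.: Quantitative languages. ACM Trans. Comput. Log. 11(4)
(2010). Conference version in CSL 2008

\bibitem{DDGRT10}
Degorre, A., Doyen, L., Gentilini, R., Raskin, J.-F., Toru\'nczyk, S.: Energy and mean-payoff games
with imperfect information. In: Proc. of CSL (2010)

\bibitem{Feng16}
Feng, D.-J.: On the topology of polynomials with bounded integer coefficients. J. Eur. Math. Soc.
18, 181--193 (2016). arXiv:1109.1407

\bibitem{Gar62}
Garsia, A.M.: Arithmetic properties of Bernoulli convolutions. Trans. Amer. Math. Soc. 102, 409--432
(1962)

\bibitem{Min67}
Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\end{thebibliography}
\end{document}
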